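# Index and type of completely positive semigroups with unbounded generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson proved that a unital completely positive semigroup on $\mathcal B(H)$ with bounded generator has a completely spatial minimal dilation, whose index is the rank of the generator. We compute the units, covariance function and index with no hypothesis on the generator. We show that the minimal dilation is completely spatial if and only if the finite rank operators in the domain of the predual generator form a core. A sufficient condition is that a single map of the semigroup preserve the compact operators, or lie at distance less than $2$ from the identity. On the other hand, an analytic semigroup can have a dilation of type III.

## Introduction

A unital CP semigroup $P=\{P_t:t\ge0\}$ on $\mathcal B(H)$ has a minimal dilation to an $E_0$-semigroup [5], and the two have the same index [2]. For bounded generators, Arveson [3] computed that index and proved that the dilation is completely spatial (type I). Such a dilation is determined up to cocycle conjugacy by its index. He left open how far the computation extends to unbounded generators, and noted that the second conclusion needs some hypothesis.

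We settle both matters. Let $S$ be the predual semigroup on the trace class, and call a vector $\xi$ *stable* if $\|S_t(\xi\xi^*)-\xi\xi^*\|_1=O(t)$. The stable vectors form a subspace which is either zero or dense, and it is dense exactly when $P$ has a unit (Theorem 1.5). On that subspace $S$ has a weak generator of Gorini–Kossakowski–Lindblad–Sudarshan (GKLS) form (Theorem 2.3), and the index is always its rank (Theorem 3.1, Remark 3.4). The minimal dilation is completely spatial precisely when the finite rank operators contain a core for the generator of $S$. Equivalently, $S$ is the minimal solution of a GKLS equation (Theorem 4.1).

We then give a criterion that does not mention the generator. The dilation is completely spatial as soon as, for one $t>0$,
$$\sup\{\|P_t(x)\|_{\rm ess}: x\text{ compact},\ 0\le x\le 1\}<1$$
(Theorem 5.1). This covers bounded generators, semigroups that preserve the compact operators, and semigroups with $\|P_t-\mathrm{id}\|<2$ for some $t>0$. Theorem 6.1 shows that the constants $1$ and $2$ are optimal, as is the rate $O(t)$ in the definition of stability.

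Several special cases are known. Powers [16] treated matrix algebras independently of [3], and [4] treats bounded generators on general von Neumann algebras. Among unbounded generators, Markiewicz [14] proved complete spatiality for quantized convolution semigroups, and Powers [17] computed the index of CP-flows. Das [8] gave Hudson–Parthasarathy dilations for trace symmetric semigroups. Tsirelson's theorem on unitary Brownian motions [19] is a probabilistic relative of Theorem 5.1.

Minimal solutions are due to Davies [9], who also obtained a GKLS form in the presence of an invariant pure state [10]; see [13, 18] for later work. The implication (3)$\Rightarrow$(2) of Theorem 4.1 is his. The implication (3)$\Rightarrow$(1) is what the Fock space dilation of a minimal solution [18] leads one to expect. To our knowledge the converse implications, and Theorems 1.5, 3.1 and 5.1 in this generality, are new. Results of [2, 3] are cited by their arXiv numbering.

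## 1. Stable vectors and the existence of units

Throughout, $H\neq\{0\}$ is a separable Hilbert space, $L^1$ is its trace class, and $\xi\eta^*$ is the operator $\zeta\mapsto\langle\zeta,\eta\rangle\xi$. Except in Remark 3.4, a *CP semigroup* is a semigroup of normal completely positive contractions $P_t$ of $\mathcal B(H)$, with $P_0=\mathrm{id}$ and each function $t\mapsto\langle P_t(x)\xi,\eta\rangle$ continuous. We work mostly with the predual $S$, a strongly continuous semigroup on $L^1$, and call it a CP semigroup too. Its generator is $\mathcal L$, and $G_\lambda=(\lambda-\mathcal L)^{-1}$. For general semigroup theory we refer to [11].

Put $\operatorname{Ad}A(\rho)=A\rho A^*$, and write $\Psi\le\Psi'$ if $\Psi'-\Psi$ is completely positive. A *unit* of $S$ is a strongly continuous semigroup $C$ on $H$ with $\operatorname{Ad}C_t\le e^{kt}S_t$ for some real $k$ and all $t$. These are the adjoints of the units of $P$ in [2, 3]. Multiplying by an exponential, we can make $k=0$; the unit is then called *dominated*.

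For $D\subseteq H$ let $\mathcal F(D)$ be the span of $\{\xi\eta^*:\xi,\eta\in D\}$. Suppose $D$ is a dense subspace. A *test* is a functional $\omega(A)=\sum_{i=1}^n\langle A\xi_i,\varphi_i\rangle$ on the linear maps $A:D\to H$, where $\xi_i\in D$ and $\varphi_i\in H$. For linear $\Psi:\mathcal F(D)\to L^1$ set
$$\Psi[\omega]=\sum_{i,l}\langle\Psi(\xi_i\xi_l^*)\varphi_l,\varphi_i\rangle ,$$
so that $(\operatorname{Ad}A)[\omega]=|\omega(A)|^2$. The map $\Psi$ is completely positive when $\Psi[\omega]\ge0$ for all tests. For bounded maps this is the usual notion.

In that case, complete the tests with respect to $\Psi[\cdot]$ and expand in an orthonormal basis, which is countable in all the cases below. This gives Kraus operators $L_j:D\to H$ with $\Psi=\sum_j\operatorname{Ad}L_j$, such that $\sum\lambda_jL_j\ne0$ for nonzero $\lambda\in\ell^2$. Let $\mathcal E(\Psi)$ be the Hilbert space of such sums, with orthonormal basis $(L_j)$. It consists of the $A$ for which $\operatorname{Ad}A\le c\Psi$ for some $c$, and the least $c$ is $\|A\|^2_{\mathcal E(\Psi)}$. Up to adjoints, this is the metric operator space of [2].

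For every projection $q$, the Cauchy–Schwarz inequality gives
$$\|q\Psi(\xi\eta^*)\|_1^2\le \operatorname{tr}\big(q\Psi(\xi\xi^*)\big)\,\operatorname{tr}\Psi(\eta\eta^*).\tag{1.1}$$
If $\operatorname{Ad}A\le S_t$, then $\|A\|\le1$ and
$$\operatorname{tr}(S_t-\operatorname{Ad}A)(\zeta\zeta^*)\le\|\zeta\|^2-\|A\zeta\|^2\le2\|\zeta\|\,\|A\zeta-\zeta\|.\tag{1.2}$$
Finally, for a unit vector $\xi$,
$$A^\xi_t\zeta:=S_t(\zeta\xi^*)\xi\quad\text{satisfies}\quad\operatorname{Ad}A_t^\xi\le S_t .\tag{1.3}$$
Indeed, if $S_t=\sum\operatorname{Ad}A_j$ then $A_t^\xi=\sum\langle\xi,A_j\xi\rangle A_j$, and the coefficients have $\ell^2$ norm at most $1$.

**Definition 1.4.** An operator $\rho\in L^1$ is *Lipschitz* if $\|S_t\rho-\rho\|_1=O(t)$ as $t\to0+$. A vector $\xi$ is *stable* if $\xi\xi^*$ is Lipschitz. The set of stable vectors is denoted by $\mathcal D$.

The word "stable" is borrowed from Markov chains [7].

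**Theorem 1.5.** *The Lipschitz operators of finite rank are exactly the elements of $\mathcal F(\mathcal D)$. The semigroup $S$ has a unit if and only if $\mathcal D\ne\{0\}$. In that case $\mathcal D$ is the domain of the generator of every unit, and in particular it is a dense subspace.*

For minimal solutions satisfying a closability condition, the rank one operators in $\operatorname{dom}\mathcal L$ were studied in [18]. Our proof rests on two lemmas.

**Lemma 1.6.**

(a) *For $\zeta\in H$ and $T>0$, the set $\{A\zeta:\operatorname{Ad}A\le S_s\text{ for some }s\le T\}$ has relatively compact convex hull.*

(b) *Suppose that $\tau_n\to0+$, $\operatorname{Ad}A_n\le S_{\tau_n}$, $\xi_n\to\xi\neq0$ and $\|A_n\xi_n-\xi_n\|\le M\tau_n$. Then $S$ has a unit.*

*Proof.* For a finite rank projection $q$ we have $\|(1-q)A\zeta\|^2\le\operatorname{tr}((1-q)S_s(\zeta\zeta^*))$. The right side tends to $0$ as $q\uparrow1$, uniformly for $s\le T$, because the orbit is compact. This proves (a).

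By (a), the strong limit $C_t=\lim A_n^{[t/\tau_n]}$ exists along a fixed free ultrafilter for every $t$. It satisfies $\operatorname{Ad}C_t\le S_t$, and telescoping gives $\|C_t\xi-\xi\|\le Mt$.

Now observe that if $\operatorname{Ad}B_n\le S_{s_n}$, $s_n\to0$ and $B_n\xi\to\xi$, then $B_n\to1$ strongly. Indeed, $(S_{s_n}-\operatorname{Ad}B_n)(\zeta\xi^*)\to0$ by (1.1) and (1.2), so $(B_n\zeta)(B_n\xi)^*\to\zeta\xi^*$.

Applied to $A_n$, the observation gives $C_{s+t}=C_sC_t$, since the exponents on the two sides differ by at most one. Applied to $C_t$, it gives strong continuity at $0$. ∎

**Lemma 1.7.** *Let $\rho=\rho^*$ be Lipschitz of finite rank, with range $W$ and range projection $p$. Suppose that $\operatorname{Ad}A_t\le S_t$ and that $\delta(t)=\|(A_t-1)p\|\to0$ as $t\to0+$. Then*
$$\|(1-p)A_tp\|+\|(1-p)S_t\sigma\|_1=O\big(t+\sqrt{t\delta(t)}\big),$$
*uniformly for $\sigma$ in the unit ball of $\mathcal B(W)$.*

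*Proof.* Let $u=\operatorname{sign}\rho$. Since $-p\le u\le p$,
$$\operatorname{tr}(pS_t|\rho|)\ge\operatorname{tr}(uS_t\rho)=\operatorname{tr}|\rho|+O(t)\ge\operatorname{tr}S_t|\rho|-O(t).$$
As $|\rho|$ dominates a positive multiple of $p$, it follows that $\operatorname{tr}((1-p)S_tp)=O(t)$. Put $R_t=S_t-\operatorname{Ad}A_t$. By (1.1) and (1.2),
$$\|(1-p)R_t\sigma\|_1=O(\sqrt{t\delta}).$$
Since $(1-p)S_t\rho=O(t)$, we obtain $(1-p)A_t\rho A_t^*p=O(t+\sqrt{t\delta})$. Now $\rho A_t^*p=\rho(pA_tp)^*$ tends to $\rho$, which is invertible on $W$. This bounds $(1-p)A_tp$. The other bound follows from $S_t=\operatorname{Ad}A_t+R_t$. ∎

*Proof of Theorem 1.5.* Let $\rho\neq0$ be Lipschitz of finite rank. To prove that $\rho\in\mathcal F(\mathcal D)$ we may assume $\rho=\rho^*$. Give $\mathcal B(W)$ the trace norm, let $\Delta(t)$ be the norm of $S_t-\mathrm{id}:\mathcal B(W)\to L^1$, and put $\Theta_t\sigma=p(S_t\sigma)p$. Apply Lemma 1.7 to $A_t^\xi$, where $\xi\in W$ is a unit vector. Then $\delta\le\Delta$, so $S_t-\Theta_t$ has norm $\varepsilon(t)=O(t+\sqrt{t\Delta(t)})$ on $\mathcal B(W)$.

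Suppose that $\Delta(t_n)/t_n\to\infty$ for some $t_n\to0$. Then $\varepsilon(t_n)=o(\Delta(t_n))$. Along a subsequence, $(\Theta_{t_n}-\mathrm{id})/\Delta(t_n)$ therefore converges to an operator $Z$ of norm one on $\mathcal B(W)$.

Fix $s>0$ and let $m_n=[s/\Delta(t_n)]$. Then $\Theta_{t_n}^{m_n}\to e^{sZ}$, while on $\mathcal B(W)$
$$\|S_{m_nt_n}-\Theta_{t_n}^{m_n}\|\le m_n\varepsilon(t_n)\to0 .$$
But $m_nt_n\to0$, so $e^{sZ}=\mathrm{id}$ for every $s$, a contradiction. Hence $\Delta(t)=O(t)$ and $W\subseteq\mathcal D$.

If $\xi\in\mathcal D$ is a unit vector, then $A_t^\xi\xi=\xi+O(t)$. So $S$ has a unit by (1.3) and Lemma 1.6.

Now let $C_t=e^{tK}$ be any unit, which we may take to be dominated. By (1.1) and (1.2), every element of $\mathcal F(\operatorname{dom}K)$ is Lipschitz. It remains to show that each unit vector $\xi\in\mathcal D$ lies in $\operatorname{dom}K$.

Write $C_t\xi-\xi=\gamma_t\xi+\theta_t$ with $\theta_t\perp\xi$, and let $\delta(t)$ be the norm of this vector. Lemma 1.7 gives $\|\theta_t\|=O(t+\sqrt{t\delta})$. Choose $\varphi\in\operatorname{dom}K^*$ with $\langle\xi,\varphi\rangle=1$. Since $\langle C_t\xi-\xi,\varphi\rangle=O(t)$, we have $\gamma_t=O(t+\|\theta_t\|)$. Thus $\delta=O(t+\sqrt{t\delta})$, whence $\delta=O(t)$. Because $H$ is reflexive, $\xi\in\operatorname{dom}K$. ∎

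## 2. Weak generators, minimal semigroups, and rank

The purpose of this section is to attach a generator of GKLS form to every CP semigroup that has a unit.

A *GKLS pair* $(K,\Phi)$ consists of the generator $K$ of a contraction semigroup on $H$ and a completely positive map $\Phi:\mathcal F(\operatorname{dom}K)\to L^1$ satisfying
$$\operatorname{tr}\Phi(\xi\xi^*)\le-2\operatorname{Re}\langle K\xi,\xi\rangle,\qquad\xi\in\operatorname{dom}K.$$
Let $\mathcal L_K$ and $G^K_\lambda$ be the generator and resolvent of $\operatorname{Ad}e^{tK}$. The space $\mathcal F(\operatorname{dom}K)$ is a core for $\mathcal L_K$, and there $\mathcal L_K(\xi\eta^*)=(K\xi)\eta^*+\xi(K\eta)^*$.

We use the following theorem of Davies [9], in the form given in [18, §II]. *The map $\Phi$ extends to $\operatorname{dom}\mathcal L_K$, continuously for the graph norm. For $\lambda>0$ the map $\Phi G_\lambda^K$ is a completely positive contraction, and the series*
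$$\sum_{n\ge0}G^K_\lambda(\Phi G^K_\lambda)^n\tag{2.1}$$
*converges strongly to the resolvent of a CP semigroup $S^{K,\Phi}$ whose generator extends $\mathcal L_K+\Phi$.*

Semigroups of the form $S^{K,\Phi}$ are called *standard*. The formula $S_t=\lim(\frac ntG_{n/t})^n$ shows that domination of resolvents implies domination of semigroups. In particular $\operatorname{Ad}e^{tK}\le S_t^{K,\Phi}$.

**Lemma 2.2.** *Let $S$ be a CP semigroup and $(K,\Phi)$ a GKLS pair. Suppose that*
$$\Gamma_\lambda=G_\lambda(\lambda-\mathcal L_K-\Phi)-\mathrm{id}$$
*is completely positive on $\mathcal F(\operatorname{dom}K)$ for every $\lambda>0$. Then $S^{K,\Phi}\le S$.*

*Proof.* The map $\Gamma_\lambda$ is continuous for the graph norm of $\mathcal L_K$. For $\sigma\in\mathcal F(\operatorname{dom}K)$, the integral $G_\lambda^K\sigma=\int_0^\infty e^{-\lambda t}\operatorname{Ad}e^{tK}(\sigma)\,dt$ converges in that norm. Hence
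$$\Gamma_\lambda G^K_\lambda=G_\lambda-G_\lambda^K-G_\lambda\Phi G^K_\lambda$$
is completely positive. By iteration, $G_\lambda$ dominates every partial sum of (2.1). ∎

**Theorem 2.3.** *Suppose $\mathcal D\neq\{0\}$. Then for every $\rho\in\mathcal F(\mathcal D)$ the limit*
$$\Lambda\rho=\lim_{t\to0+}t^{-1}(S_t\rho-\rho)$$
*exists in the weak operator topology. There is a GKLS pair $(K,\Phi)$ with*
$$\operatorname{dom}K=\mathcal D,\qquad\Lambda=\mathcal L_K+\Phi,\tag{2.4}$$
*and it can be chosen so that $1\notin\mathcal E(\Phi)$. Every GKLS pair satisfying (2.4) has $S^{K,\Phi}\le S$.*

*Proof.* Take a dominated unit $C_t=e^{tK}$ and put $R_t=S_t-\operatorname{Ad}C_t$. By (1.1) and (1.2), $R_t\sigma/t$ is bounded in $L^1$ for each $\sigma\in\mathcal F(\mathcal D)$. Let $\Phi\sigma$ be its weak operator limit along an ultrafilter converging to $0+$. By (1.2) and lower semicontinuity of the trace, $(K,\Phi)$ is a GKLS pair. Also, in trace norm,
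$$\lim_{t\to0+}t^{-1}G_\lambda R_t\sigma=G_\lambda(\lambda-\mathcal L_K)\sigma-\sigma .\tag{2.5}$$

Write $G_\lambda=\sum_k\operatorname{Ad}B_k$ and $\omega_k(A)=\omega(B_kA)$. Fatou's lemma gives
$$(G_\lambda\Phi)[\omega]=\sum_k\Phi[\omega_k]\le\lim t^{-1}\sum_kR_t[\omega_k]=\lim t^{-1}(G_\lambda R_t)[\omega].$$
So $\Gamma_\lambda$ is completely positive, and $S^{K,\Phi}\le S$ by Lemma 2.2.

The generator of $S^{K,\Phi}$ extends $\mathcal L_K+\Phi$. It follows that $\liminf_{t\to0+}R_t[\omega]/t\ge\Phi[\omega]$. The ultrafilter was arbitrary, so $R_t[\omega]/t$ converges for every test. Polarization now gives the existence of $\Lambda$, and (2.4).

We have also shown that $G_\lambda(\lambda-\Lambda)-\mathrm{id}$ is completely positive. The last assertion of the theorem therefore follows from Lemma 2.2.

Finally, if $1\in\mathcal E(\Phi)$, choose an orthonormal basis of $\mathcal E(\Phi)$ containing $\sqrt c\,1$ for some $c>0$. Delete this element and replace $K$ by $K+c/2$. ∎

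We call $\Lambda$ the *weak generator* of $S$, and a pair satisfying (2.4) with $1\notin\mathcal E(\Phi)$ a *reduced pair* for $S$. If $\omega(1)=0$, then $\Lambda[\omega]=\Phi[\omega]\ge0$.

**Definition 2.6.** The *rank* of $\Lambda$ is the dimension of the Hilbert space obtained from the form $\Lambda[\cdot]$ on the tests with $\omega(1)=0$.

For a reduced pair, with $(L_j)$ an orthonormal basis of $\mathcal E(\Phi)$,
$$\{(\omega(L_j))_j:\omega(1)=0\}\ \text{ is dense in }\ell^2.\tag{2.7}$$
Indeed, an operator annihilated by all these tests is a scalar, and the only scalar in $\mathcal E(\Phi)$ is $0$. Hence $\operatorname{rank}\Lambda=\dim\mathcal E(\Phi)$. For bounded generators this is the rank defined in [3].

## 3. Covariance and index

We recall the definitions of [2, §2], transferred to the predual. For units $C,C'$ there is a number $c(C,C')$ such that
$$e^{tc(C,C')}=\lim\prod_k\langle C_{s_k},C'_{s_k}\rangle_{\mathcal E(S_{s_k})}.$$
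The limit is over the partitions of $[0,t]$, directed by refinement, and the $s_k$ are the lengths of the subintervals. The products increase under refinement, in the order of positive definite kernels [2, proof of Theorem 2.6]. In particular,

> (C) the kernel $e^{tc(C,C')}-\langle C_t,C'_t\rangle_{\mathcal E(S_t)}$ is positive definite for every $t>0$.

The index $d_*(P)$ is the dimension of the Hilbert space defined by the kernel $c$ on the finitely supported functions of sum zero. If there are no units, it is $2^{\aleph_0}$ by convention.

**Theorem 3.1.** *Let $P$ be a CP semigroup with $\mathcal D\neq\{0\}$. Let $(K,\Phi)$ be a reduced pair and put $\mathcal E=\mathcal E(\Phi)$. Then*
$$(a,v)\mapsto C^{a,v}_t=\exp t(K+v+a)$$
*is a bijection of $\mathbb C\times\mathcal E$ onto the set of units of $S$, and*
$$c(C^{a,v},C^{b,w})=a+\bar b+\langle v,w\rangle_{\mathcal E}.$$
*Consequently $d_*(P)=\operatorname{rank}\Lambda$.*

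We need an unbounded version of the corollary of [3, Theorem 1.14].

**Lemma 3.2.** *Let $X:\mathcal D\to H$ be linear and let $k\in\mathbb R$. The map*
$$\xi\eta^*\mapsto\Phi(\xi\eta^*)+k\,\xi\eta^*-(X\xi)\eta^*-\xi(X\eta)^*$$
*is completely positive if and only if $X=v+a$, where $v\in\mathcal E$, $a\in\mathbb C$ and $\|v\|_{\mathcal E}^2+2\operatorname{Re}a\le k$.*

*Proof.* The value of the map on a test is
$$\Phi[\omega]+k|\omega(1)|^2-2\operatorname{Re}\big(\omega(X)\overline{\omega(1)}\big).$$
Suppose this is always nonnegative. Fix $\omega_0$ with $\omega_0(1)=1$, and take $\omega=\omega_0+\omega'$ with $\omega'(1)=0$ and $\Phi[\omega']\le1$. We find that $\operatorname{Re}\omega'(X)$ is bounded above on such $\omega'$. By the Riesz theorem there is $v\in\mathcal E$ with $\omega'(X)=\omega'(v)$ whenever $\omega'(1)=0$. So $X-v$ is a scalar.

Now let $X=v+a$ with $v=\sum\lambda_jL_j$. The value above equals
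$$\sum_j|\omega(L_j)-\bar\lambda_j\omega(1)|^2+(k-\|v\|_{\mathcal E}^2-2\operatorname{Re}a)|\omega(1)|^2 .$$
By (2.7), the sum can be made arbitrarily small with $\omega(1)=1$. The lemma follows. ∎

*Proof of Theorem 3.1.* Let $v\in\mathcal E$. Then
$$\|v\xi\|^2\le\|v\|^2_{\mathcal E}\operatorname{tr}\Phi(\xi\xi^*)\le2\|v\|_{\mathcal E}^2\|\xi\|\,\|K\xi\|,$$
so $v$ is $K$-bounded with relative bound zero. Put $K'=K+v-\frac12\|v\|_{\mathcal E}^2$. Then $\lambda-K'$ is invertible for large $\lambda$.

By Lemma 3.2, the map $\Phi'(\xi\eta^*)=\Lambda(\xi\eta^*)-(K'\xi)\eta^*-\xi(K'\eta)^*$ is completely positive. Moreover
$$\operatorname{tr}\Phi'(\xi\xi^*)+2\operatorname{Re}\langle K'\xi,\xi\rangle=\operatorname{tr}\Lambda(\xi\xi^*)\le0 .$$
So $K'$ is dissipative, and it generates a contraction semigroup by the Lumer–Phillips theorem. Thus $(K',\Phi')$ is a GKLS pair satisfying (2.4). Theorem 2.3 gives $\operatorname{Ad}e^{tK'}\le S_t$, that is,
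$$\operatorname{Ad}C^{0,v}_t\le e^{t\|v\|_{\mathcal E}^2}S_t.$$
Every $C^{a,v}$ is therefore a unit, and $c(C^{0,v},C^{0,v})\le\|v\|_{\mathcal E}^2$.

Conversely, suppose $\operatorname{Ad}e^{tK'}\le e^{kt}S_t$. Then $\operatorname{dom}K'=\mathcal D$ by Theorem 1.5. Differentiating this inequality at $t=0$ on each test shows that $\Lambda+k-\mathcal L_{K'}$ is completely positive. Lemma 3.2 gives $K'=K+v+a$, and $(a,v)$ is unique because $1\notin\mathcal E$.

For the covariance we follow the argument of [3, §2]. Take $v_1,\dots,v_n\in\mathcal E$ and put $c_{il}=c(C^{0,v_i},C^{0,v_l})$. If $\sum\mu_i=1$, then (C) gives
$$\operatorname{Ad}\Big(\sum_i\mu_iC_t^{0,v_i}\Big)\le\Big(\sum_{i,l}\mu_i\bar\mu_le^{tc_{il}}\Big)S_t .$$
Differentiating at $t=0$ and applying Lemma 3.2, we obtain
$$\Big\|\sum_i\mu_iv_i\Big\|_{\mathcal E}^2\le\sum_{i,l}\mu_i\bar\mu_lc_{il}.$$
By homogeneity and continuity this holds for all $\mu\in\mathbb C^n$. So the matrix $(c_{il}-\langle v_i,v_l\rangle_{\mathcal E})$ is positive. Its diagonal is nonpositive, hence it vanishes.

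By the definition of $c$, the factors $e^{at}$ and $e^{bt}$ contribute $a+\bar b$. These terms disappear on functions of sum zero, so $d_*(P)=\dim\mathcal E$. ∎

**Corollary 3.3.** *Let $(K,\Phi)$ be any GKLS pair, and let $S$ be any CP semigroup whose generator extends $\mathcal L_K+\Phi$. Then (2.4) holds, and*
$$d_*(P)=\dim\big(\mathcal E(\Phi)/(\mathcal E(\Phi)\cap\mathbb C1)\big).$$

*Proof.* Here $\Gamma_\lambda=0$, so $e^{tK}$ is a unit by Lemma 2.2. Theorem 1.5 gives $\mathcal D=\operatorname{dom}K$. Now reduce the pair as in the proof of Theorem 2.3, and apply Theorem 3.1. ∎

**Remark 3.4.** The index is defined in [2] without assuming $\|P_t\|\le1$. That case reduces to ours as follows. For $\lambda$ above the growth bound, put $w=\int_0^\infty e^{-\lambda t}P_t(1)\,dt$. This operator is positive and injective, and $P_t(w)\le e^{\lambda t}w$. So each $A\in\mathcal E(S_t)$ determines a bounded operator $A'$ by
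$$A'w^{1/2}=e^{-\lambda t/2}w^{1/2}A .$$
Applied to orthonormal bases, this produces a contractive CP semigroup $S'$ with $S'_t\operatorname{Ad}w^{1/2}=e^{-\lambda t}\operatorname{Ad}w^{1/2}S_t$. The maps $A\mapsto A'$ are unitaries $\mathcal E(S_t)\to\mathcal E(S'_t)$ that respect products.

A locally bounded semigroup $C$ is weakly continuous at $0$ exactly when $C'$ is, because $w^{1/2}$ has dense range. For semigroups, weak continuity at $0$ implies strong continuity. Thus units and covariance functions correspond, and the index of $S$ is that of $S'$.

## 4. Completely spatial dilations

In this section $P$ is unital. Its minimal dilation $\alpha$ acts on $\mathcal B(\widetilde H)$, where $\widetilde H\supseteq H$, and $p_0$ is the projection onto $H$. Minimality means that $1$ is the only projection $e\ge p_0$ such that $\alpha_t(e)\ge e$ for all $t$ and the compression of $\alpha$ by $e$ is multiplicative.

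Let $E_t=\{a:\alpha_t(x)a=ax\text{ for all }x\}$ be the product system of $\alpha$. For $a\in E_t$ we have $a^*H\subseteq H$, and we put $\pi(a)=a^*|_H$. Then $\pi(ab)=\pi(b)\pi(a)$, and $S_t=\sum_k\operatorname{Ad}\pi(a_k)$ for any orthonormal basis $(a_k)$ of $E_t$. By [2, Theorem 3.6 and Corollary 4.8], $\pi$ maps the units of $\alpha$ bijectively onto those of $S$, and
$$\langle u(t),u'(t)\rangle=e^{tc(\pi u',\pi u)}.$$

Let $D_t\subseteq E_t$ be the closed span of the products $u_1(t_1)\cdots u_n(t_n)$ of units, where $\sum t_i=t$. One calls $\alpha$ *completely spatial*, or of type I, if $D_t=E_t$ for all $t>0$. It is of type III if it has no units, and of type II in the remaining case. By Theorem 1.5, type III means exactly that $\mathcal D=\{0\}$.

**Theorem 4.1.** *For a unital CP semigroup $P$ on $\mathcal B(H)$, the following are equivalent.*

1. *The minimal dilation $\alpha$ is completely spatial.*
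2. *The finite rank operators in $\operatorname{dom}\mathcal L$ form a core for $\mathcal L$.*
3. *$S$ is standard.*

*When they hold, $\alpha$ is cocycle conjugate to the CCR flow of index $\operatorname{rank}\Lambda$ if that rank is positive. If the rank is zero, $\alpha$ consists of automorphisms.*

As in [3, §4], we compress the part of $\alpha$ generated by its units. Suppose $\mathcal D\ne\{0\}$, and define $Q_t=\sum_k\operatorname{Ad}\pi(a_k)$, where $(a_k)$ is now an orthonormal basis of $D_t$. Then
$$Q_t[\omega]=\sup\{|\omega(\pi(a))|^2:a\in D_t,\ \|a\|\le1\}.$$

**Lemma 4.2.** *If $(K,\Phi)$ is a reduced pair for $S$, then $Q=S^{K,\Phi}$.*

*Proof.* Since $D_{s+t}\cong D_s\otimes D_t$ under multiplication, $Q$ is a semigroup. Clearly $Q\le S$. For $v\in\mathcal E(\Phi)$, the unit $u$ of $\alpha$ with $\pi u=C^{0,v}$ satisfies $\|u(t)\|^2=e^{t\|v\|_{\mathcal E}^2}$. Hence
$$\operatorname{Ad}C_t^{0,v}\le e^{t\|v\|^2_{\mathcal E}}Q_t .$$
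The case $v=0$ gives $\operatorname{Ad}e^{tK}\le Q_t\le S_t$. So $Q$ is strongly continuous, its stable subspace is $\mathcal D$, and its weak generator is $\mathcal L_K+\Phi_Q$ with $\Phi_Q\le\Phi$.

Differentiating the displayed inequality shows that, when $\omega(1)=1$,
$$\Phi_Q[\omega]\ge2\operatorname{Re}\omega(v)-\|v\|_{\mathcal E}^2 .$$
The supremum of the right side over $v$ is $\Phi[\omega]$. The quadratic forms $\Phi_Q[\cdot]$ and $\Phi[\cdot]$ therefore agree on the hyperplane $\omega(1)=1$, and hence everywhere. Theorem 2.3, applied to $Q$, gives $S^{K,\Phi}\le Q$.

For the opposite inequality, write $S^m=S^{K,\Phi}$. This semigroup has the same stable subspace and weak generator as $S$. By Theorem 3.1 it has the same units and covariance function. Property (C) for $S^m$ then says that $\pi$ is a conjugate linear contraction from $\operatorname{span}\{u(t):u\text{ a unit}\}$ into $\mathcal E(S^m_t)$.

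Tensor products of contractions are contractions, and multiplication $\mathcal E(S^m_s)\otimes\mathcal E(S^m_t)\to\mathcal E(S_{s+t}^m)$ is a contraction [2, Theorem 1.12]. Any finite combination $a$ of products of units can be written over a common partition of $[0,t]$. Consequently
$$|\omega(\pi(a))|^2\le\|a\|^2S_t^m[\omega].$$
Such $a$ are dense in $D_t$, so $Q\le S^m$. ∎

*Proof of Theorem 4.1.* (1)$\Rightarrow$(3). There are units and $Q=S$, so Lemma 4.2 applies.

(3)$\Rightarrow$(2). This is Davies' argument. Let $S=S^{K,\Phi}$ and $\rho\ge0$, and put $\rho_N=\sum_{n<N}G_1^K(\Phi G_1^K)^n\rho$. Then $\rho_N\in\operatorname{dom}\mathcal L_K$, $\rho_N\to G_1\rho$, and
$$(1-\mathcal L)\rho_N=\rho-(\Phi G_1^K)^N\rho.$$
Since $S$ preserves the trace, $\operatorname{tr}(\Phi G_1^K)^N\rho=\operatorname{tr}\rho-\operatorname{tr}\rho_N\to0$. So $\rho_N\to G_1\rho$ in the graph norm of $\mathcal L$, and $\operatorname{dom}\mathcal L_K$ is a core. As $\Phi$ is continuous for the graph norm of $\mathcal L_K$, the space $\mathcal F(\operatorname{dom}K)$ is a core as well.

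(2)$\Rightarrow$(1). By Theorem 1.5 the given core lies in $\mathcal F(\mathcal D)$, so $\mathcal D\ne\{0\}$. Choose a reduced pair. On the core, both $\mathcal L$ and the generator of $S^{K,\Phi}$ agree with $\Lambda$. Therefore $S=S^{K,\Phi}=Q$.

We finish as in [3, Lemma 4.10]. Let $e_t=\sum a_ka_k^*$, summed over an orthonormal basis of $D_t$. This projection commutes with the range of $\alpha_t$, and $e_{s+t}=e_s\alpha_s(e_t)$. Since $Q=S$ preserves the trace, $e_t\ge p_0$.

The decreasing limit $e=\lim_{t\to\infty}e_t$ satisfies $e\ge p_0$ and $e=e_s\alpha_s(e)$. Hence $\alpha_s(e)\ge e$, and $\alpha_s(x)$ commutes with $e$ whenever $x=exe$. By minimality $e=1$, so $D_t=E_t$.

The last assertion follows from Theorem 3.1 and the classification of completely spatial $E_0$-semigroups by their index [1, §7]. ∎

**Corollary 4.3.** *In Corollary 3.3, suppose $P$ is unital. Then its minimal dilation is of type I if $S^{K,\Phi}$ preserves the trace, and of type II otherwise.*

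*Proof.* There are units, and $S^{K,\Phi}\le S$. If $S^{K,\Phi}$ preserves the trace, it equals $S$. Conversely, if the dilation is of type I, then $\mathcal F(\mathcal D)$ contains a core for $\mathcal L$ on which the two generators agree. So again $S^{K,\Phi}=S$. ∎

## 5. Action on the compact operators

We now show that Theorem 4.1 can be applied without any knowledge of the generator. Let $\mathcal K$ be the algebra of compact operators, and put
$$\nu(t)=\sup\{\|P_t(x)\|_{\rm ess}:x\in\mathcal K,\ 0\le x\le1\}.$$
Always $\nu(t)\le1$.

**Theorem 5.1.** *Let $P$ be a CP semigroup, and suppose that either*

(a) *$P_t(\mathcal K)\subseteq\mathcal K$ for every $t$, or*

(b) *$P$ is unital and $\nu(t)<1$ for some $t>0$.*

*Then $S$ is standard. If $P$ is unital, its minimal dilation is completely spatial, with index $\operatorname{rank}\Lambda$.*

The main difficulty is to produce a unit. The next proof begins with the estimate on returns to a state that is familiar from Markov chains [7].

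**Proposition 5.2.** *Suppose that for some rank one projection $p=\xi\xi^*$,*
$$\limsup_{s\to0+}\|(1-p)P_s(p)(1-p)\|<1 .$$
*Then $S$ has a unit.*

*Proof.* Put $\delta=1/100$. Choose $\kappa<1$ and $t>0$ such that, for $0\le s\le2t$,
$$\|(1-p)P_s(p)(1-p)\|\le\kappa,\qquad 1-\langle S_s(p)\xi,\xi\rangle\le\tfrac12(1-\kappa)\delta^2 .$$
Fix $m\ge1$ and put $\tau=t/m$. Write $S_\tau(\rho)=\operatorname{tr}_N(V\rho V^*)$, where $V:H\to H\otimes N$ is a contraction. For a unit vector $g\in N$, the operator $A(g)=(1\otimes g^*)V$ satisfies $\operatorname{Ad}A(g)\le S_\tau$.

*Step 1: a product of Kraus operators that almost fixes $\xi$.* Let $\zeta_0=\xi$. Recursively choose a unit vector $g_k\in N$ of which $(\xi^*\otimes1)V\zeta_{k-1}$ is a nonnegative multiple, and put $\zeta_k=A(g_k)\zeta_{k-1}$. Then $a_k=\langle\zeta_k,\xi\rangle\ge0$. The positive operator
$$\sigma_k=S_\tau(\zeta_{k-1}\zeta_{k-1}^*)-\zeta_k\zeta_k^*$$
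has $\langle\sigma_k\xi,\xi\rangle=0$, so it is supported on $\xi^\perp$. Moreover
$$S_{k\tau}(p)=\zeta_k\zeta_k^*+\sum_{j\le k}S_{(k-j)\tau}\sigma_j,\qquad\sum_{j\le k}\operatorname{tr}\sigma_j\le1-a_k^2 .$$
For $k\le2m$ this gives $\langle S_{k\tau}(p)\xi,\xi\rangle\le a_k^2+\kappa(1-a_k^2)$. Hence
$$\|\zeta_k-\xi\|^2\le2(1-a_k^2)\le\delta^2 .$$

*Step 2: replacing the product by a power.* Iterating $V$, we find vectors $f_l\in N^{\otimes l}$ of norm at most $1$ such that
$$\langle A(h_l)\cdots A(h_1)\xi,\xi\rangle=\langle f_l,h_1\otimes\dots\otimes h_l\rangle .$$
Put $w_{k,l}=g_{k+1}\otimes\dots\otimes g_{k+l}$, for $k+l\le2m$. The contraction $A(g_{k+l})\cdots A(g_{k+1})$ takes $\zeta_k$ to $\zeta_{k+l}$, so it moves $\xi$ by at most $2\delta$. Thus $\operatorname{Re}\langle f_l,w_{k,l}\rangle\ge1-2\delta$, and
$$\|w_{k,l}-f_l\|\le2\sqrt\delta .$$
In particular, for $1\le j\le m$,
$$\prod_{k=1}^m|\langle g_k,g_{k+j}\rangle|=|\langle w_{0,m},w_{j,m}\rangle|\ge1-8\delta .$$
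Multiplying these $m$ inequalities, we find an index $k\le m$ for which
$$\prod_{j=1}^m|\langle g_k,g_{k+j}\rangle|\ge1-8\delta .$$
Put $A=A(g_k)$. For $0\le l\le m$,
$$|\langle A^l\xi,\xi\rangle|=|\langle f_l,g_k^{\otimes l}\rangle|\ge|\langle w_{k,l},g_k^{\otimes l}\rangle|-2\sqrt\delta\ge1-8\delta-2\sqrt\delta>\tfrac12 .$$

*Step 3: fixing the phase.* Since $A$ is a contraction, there is a probability measure $\mu$ on the unit circle with $\langle A^l\xi,\xi\rangle=\int z^l\,d\mu$ for $l\ge0$. For $|z|=1$ put $\eta(z)=m^{-1}\sum_{l=0}^{m-1}(\bar zA)^l\xi$. Then
$$\int\langle\eta(z),\xi\rangle\,d\mu(z)=m^{-1}\sum_{l=0}^{m-1}|\langle A^l\xi,\xi\rangle|^2\ge\tfrac14 .$$
Choose $z$ with $\|\eta(z)\|\ge\frac14$, and set $A_m=\bar zA$ and $\xi_m=\eta(z)$. Then $\operatorname{Ad}A_m\le S_{t/m}$ and $\|A_m\xi_m-\xi_m\|\le2/m$.

By Lemma 1.6(a), a subsequence of $(\xi_m)$ converges, and its limit is nonzero. Lemma 1.6(b) now produces a unit. ∎

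**Lemma 5.3.** *Assume (a) or (b) of Theorem 5.1, and write $G=G_1$.*

(i) *Every rank one projection satisfies the hypothesis of Proposition 5.2.*

(ii) *Let $\sigma_n\ge0$ be bounded in $L^1$ and converge to $\sigma$ in the weak operator topology. If $G\sigma_n\to\rho$ in trace norm, then $\rho=G\sigma$.*

*Proof.* Let $Y(x)=\int_0^\infty e^{-s}P_s(x)\,ds$ be the adjoint of $G$. In case (a), the restriction of $P$ to $\mathcal K$ is weakly continuous, hence strongly continuous. So $\|P_s(p)-p\|\to0$ and $Y(\mathcal K)\subseteq\mathcal K$, and both assertions follow.

Assume (b). We shall use the following fact twice. If $0\le y_n\uparrow1$ and $x\in\mathcal K$ with $0\le x\le1$, then $x\le y_n+\varepsilon$ for large $n$. This holds because $y_n\ge y_n^{1/2}xy_n^{1/2}$, and the right side tends to $x$ in norm.

Let $q_n\uparrow1$ be finite rank projections. For $s<t$, take $y_n=P_{t-s}(q_n)$. We get $P_s(x)\le P_t(q_n)+\varepsilon$, and so $\nu(s)\le\nu(t)$. The essential norm of a positive operator can be computed on weakly null sequences of unit vectors. Fatou's lemma therefore gives
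$$\|Y(x)\|_{\rm ess}\le\theta:=1-(1-\nu(t))(1-e^{-t})<1\qquad(x\in\mathcal K,\ 0\le x\le1).$$

To prove (i), let $p=\xi\xi^*$ and choose $\varepsilon>0$ with $\theta+2\varepsilon<1$. Take $y=Y(q_n)$ with $n$ so large that $p\le y+\varepsilon$. Then $P_s(p)\le e^sy+\varepsilon$. There is a finite-dimensional subspace $W\ni\xi$ such that the compression of $y$ to $W^\perp$ has norm at most $\theta+\varepsilon$. On $W\ominus\mathbb C\xi$, the operator $P_s(p)^{1/2}$ tends to $0$ in norm as $s\to0$. Hence the upper limit in Proposition 5.2 is at most $\theta+2\varepsilon$.

To prove (ii), note that $G$ preserves the trace, so $\operatorname{tr}\sigma_n\to\operatorname{tr}\rho$. Let $y=Y(q)$, with $q$ a finite rank projection. The operator $\theta-y$ is the sum of a positive operator and a compact one. Therefore
$$\operatorname{tr}((\theta-y)\sigma)\le\liminf\operatorname{tr}((\theta-y)\sigma_n)=\theta\operatorname{tr}\rho-\operatorname{tr}(q\rho).$$
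Letting $q\uparrow1$ gives $(\theta-1)\operatorname{tr}\sigma\le(\theta-1)\operatorname{tr}\rho$, that is, $\operatorname{tr}\sigma\ge\lim\operatorname{tr}\sigma_n$. For weakly convergent positive operators this implies convergence in trace norm. So $\rho=G\sigma$. ∎

*Proof of Theorem 5.1.* By Lemma 5.3(i) and Proposition 5.2 there is a unit. Let $K$, $R_t$ and $\Phi=\lim R_t/t$ be as in the first part of the proof of Theorem 2.3.

For $\xi\in\mathcal D$, apply Lemma 5.3(ii) to $R_{t_n}(\xi\xi^*)/t_n$, where $t_n\to0$. By (2.5) we obtain $\Gamma_1=0$ on $\mathcal F(\mathcal D)$, and hence on $\operatorname{dom}\mathcal L_K$. Thus $G=G_1^K+G\Phi G_1^K$. For $\rho\ge0$, iteration gives
$$G\rho=\sum_{n<N}G_1^K\sigma_n+G\sigma_N,\qquad\sigma_n=(\Phi G_1^K)^n\rho .$$

The $\sigma_n$ are positive and bounded. Since (2.1) converges, $G_1^K\sigma_n\to0$ and $G\sigma_n$ converges in norm. The map $G_1^K$ is injective. It is also weak\* continuous on $L^1=\mathcal K^*$, because $x\mapsto e^{tK^*}xe^{tK}$ is a strongly continuous semigroup on $\mathcal K$. Hence $\sigma_n\to0$ in the weak operator topology.

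By Lemma 5.3(ii), $G\sigma_n\to0$. So $G$ equals (2.1) with $\lambda=1$, and $S=S^{K,\Phi}$. The last assertion follows from Theorem 4.1. ∎

**Corollary 5.4.** *Let $P$ be a unital CP semigroup. Suppose that for a single $t>0$ one of the following holds:*

1. *$\|P_t-\mathrm{id}\|<2$;*
2. *$P_t(\mathcal K)\subseteq\mathcal K$;*
3. *$\operatorname{tr}P_t(x)=\operatorname{tr}x$ for all $x\ge0$.*

*Then the minimal dilation of $P$ is completely spatial, with index $\operatorname{rank}\Lambda$.*

*Proof.* For compact $x$ with $0\le x\le1$,
$$\|P_t(x)\|_{\rm ess}\le\|P_t(x)-x\|=\tfrac12\|(P_t-\mathrm{id})(2x-1)\|\le\tfrac12\|P_t-\mathrm{id}\| .$$
So (1) gives $\nu(t)<1$. Condition (2) gives $\nu(t)=0$, and (3) implies (2). ∎

**Remarks.** Case (1) contains Theorem 4.8 of [3]. Case (3) contains the quantized convolution semigroups of [14], the trace symmetric semigroups of [8], and every CP semigroup whose maps are averages of unitary conjugations. Theorem 5.1(a) shows that a CP semigroup preserving $\mathcal K$ is always the minimal solution of a GKLS equation. No invariant pure state, as assumed in [10], is needed.

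## 6. An analytic semigroup without units

Type III semigroups were first constructed by Powers [15]; see [20, 12] for later constructions. Our example is a noncommutative version of Blackwell's Markov chain with only instantaneous states [6].

**Theorem 6.1.** *Let $h:(0,1)\to(0,\infty)$ satisfy $h(t)/t\to\infty$ as $t\to0+$. There is a unital CP semigroup $P$ with the following properties.*

1. *Its minimal dilation is of type III.*
2. *There is a dense subspace $H_0$ such that $\|S_t\rho-\rho\|_1=O(h(t))$ for every $\rho\in\mathcal F(H_0)$.*
3. *$S$ is analytic, and $S_t$ is a compact operator on $L^1$ for every $t>0$.*
4. *$P$ is symmetric for the GNS inner product of a faithful normal state.*

*Proof.* Choose $r_1\ge2$ and $r_{n+1}\ge2r_n$, increasing so fast that $h(t)\ge(N+2)t$ whenever $t\le1/r_N$. Let $H$ be the infinite tensor product of copies of $\mathbb C^2$, taken with respect to the first basis vector. Let $H_0$ be the union of the finite tensor products.

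Put $\sigma_n=\operatorname{diag}(1-1/r_n,\,1/r_n)$. Since $\sum1/r_n<\infty$, the product $\sigma_A=\bigotimes_{n\in A}\sigma_n$ is a faithful density operator for every $A\subseteq\mathbb N$. Define
$$J_A(\rho)=(\operatorname{tr}_A\rho)\otimes\sigma_A .$$
These maps are completely positive and trace preserving, and $J_AJ_B=J_{A\cup B}$.

Let $A_t$ be the random set that contains each $n$ independently with probability $1-e^{-r_nt}$. For $t>0$ it is almost surely cofinite. Put $S_t=\mathbb E\,J_{A_t}$. The union of independent copies of $A_s$ and $A_t$ is distributed as $A_{s+t}$, so $S$ is a semigroup. The adjoint of each $J_A$ is a conditional expectation preserving the state $\sigma_{\mathbb N}$, which gives (4).

Put $g(t)=\sum_n(1-e^{-r_nt})/r_n$. If $\rho$ is supported on the first $M$ factors and $\|\rho\|_1\le1$, then
$$\|S_t\rho-\rho\|_1\le2t\sum_{n\le M}r_n+2g(t).$$
For $1/r_{N+1}<t\le1/r_N$ we have
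$$g(t)\le Nt+2/r_{N+1}\le(N+2)t\le h(t).$$
Also $g(t)\to0$ as $t\to0$. This proves (2) and the strong continuity of $S$.

For every density operator $\rho$ we have $\|J_A\rho\|\le\|\sigma_A\|=\prod_{n\in A}(1-1/r_n)$ in the operator norm. Taking expectations,
$$\|S_t\rho\|\le\prod_n\big(1-(1-e^{-r_nt})/r_n\big)\le e^{-g(t)} .$$
So $\|S_t(\xi\xi^*)-\xi\xi^*\|_1\ge1-e^{-g(t)}$ for every unit vector $\xi$. Each term of $g(t)/t$ tends to $1$, hence $g(t)/t\to\infty$. Therefore $\mathcal D=\{0\}$, and (1) follows from Theorem 1.5.

Finally, the finite rank maps
$$S_t^N=J_{\{n>N\}}\prod_{n\le N}\big(J_{\{n\}}+e^{-r_nt}(\mathrm{id}-J_{\{n\}})\big)$$
satisfy $\|S_t-S_t^N\|\le2\sum_{n>N}e^{-r_nt}$. So $S_t$ is compact for $t>0$. Each factor in the product is a contraction, and the derivatives of $S_t^N$ converge in norm, locally uniformly on $(0,\infty)$. Consequently
$$t\,\|\mathcal LS_t\|\le2\sum_ntr_ne^{-r_nt},$$
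and the right side is bounded in $t$ because $r_{n+1}\ge2r_n$. Thus $S$ is analytic [11, Theorem II.4.6]. ∎

**Remarks.** Property (2) shows that no slower rate can replace $O(t)$ in Theorem 1.5. Property (3) shows that norm continuity at $t=0$, the hypothesis of [3], cannot be relaxed to analyticity. The example satisfies $\nu(t)\le1$ and $\|P_t-\mathrm{id}\|\le2$, as every unital CP semigroup does. So the strict inequalities in Theorem 5.1 and Corollary 5.4 cannot be weakened.

We have determined the type and index of every minimal dilation, but not the cocycle conjugacy class in types II and III. Since an $E_0$-semigroup is its own minimal dilation, that would be the full classification problem for $E_0$-semigroups.
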